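\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BGLhat}{\widehat{\BGL}}
\newcommand{\HH}{\mathrm H}
\newcommand{\HB}{\mathrm H_{\mathrm B}}
\newcommand{\HBhat}{\widehat{\HB}}
\newcommand{\HD}{\mathrm H_{\mathrm D}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\Hhat}{\widehat{\mathrm H}}
\newcommand{\Khat}{\widehat{\mathrm K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHhat}{\widehat{\CH}{}}
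\newcommand{\CHGS}{\widehat{\CH}{}_{\mathrm{GS}}}
\newcommand{\Ghat}{\widehat\Gamma}
\newcommand{\D}{\mathrm D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BW}{\mathrm{BW}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Arakelov motivic cohomology and bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scholbach identified Arakelov motivic cohomology with arithmetic $K$-theory for smooth schemes over a base whose $K_0$ and $K_1$ satisfy certain conditions. We remove these conditions: there is a canonical, integral comparison for every regular scheme over an arithmetic ring. We also give an integral comparison with arithmetic Chow groups, allowing arbitrary singularities at the finite places, and one with the higher arithmetic Chow groups of varieties over a field. For $\Khat_0$ and $\CHhat^*$, the comparison respects the pushforward along any map of projective arithmetic varieties. Consequently, the height pairing of any regular projective flat scheme over $\Z$ is the Arakelov intersection pairing of its motive.
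\end{abstract}

This paper is about the relation between the Arakelov motivic cohomology $\Hhat^*$ of Holmstrom and Scholbach \cite{HS} and the groups of classical Arakelov theory. Let $\Khat^T_n(X)$ be the arithmetic $K$-groups of Gillet--Soul\'e and Takeda \cite{GS2,Ta}, and let $\Khat_n(X)$ be the subgroup on which the Chern form vanishes. The main theorem of \cite{Sch}, Theorem 6.1, is a canonical isomorphism
\begin{equation}\label{main}\tag{$*$}
\Khat_n(X)\cong\Hhat^{-n}(X),\qquad n\ge 0,
\end{equation}
for $X$ smooth over a regular base $S$ such that
\begin{enumerate}[(a)]
\item the Chern character $K_0(S)\to\oplus_p\HD^{2p}(S,p)$ to real Deligne cohomology is injective, and
\item $K_1(S)$ is a sum of a finite group and a divisible one.
\end{enumerate}
With rational coefficients, only the rational form of (a) is needed. These conditions are restrictive. The only number rings satisfying both are $\Z$ and the imaginary quadratic ones of class number one. One can try to reach a regular scheme with bad reduction by taking it as the base. However, (a) then fails, even rationally, as soon as the scheme carries a homologically trivial cycle of infinite order, and these are the cycles whose heights are of interest.

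We show that \eqref{main} holds canonically, with integral coefficients, for \emph{every} regular scheme over an arithmetic ring (Theorem \ref{K}). For $n=0$ it identifies the pushforward defined by analytic torsion with the motivic one. This holds integrally and for all maps between regular projective flat schemes (Theorem \ref{Kpush}). Previously it was known up to torsion, for smooth projective maps to an open part of the spectrum of a number ring \cite[Theorem 6.4]{Sch}.

We then consider the subgroup $\CHhat^p(X)\subset\CHGS^p(X)$ of the arithmetic Chow group \cite{GS1,Bu} defined by the vanishing of the curvature form. In \cite{Sch} it is compared with Arakelov motivic cohomology by way of $K$-theory, hence rationally and under the above restrictions. We construct a direct isomorphism
$$\CHhat^p(X)\cong\Hhat_{2d}(X,\Z(d))$$
with an integral Arakelov motivic Borel--Moore homology group. Here $X$ is flat and quasi-projective over a number ring or an arithmetic field, and only its generic fiber, of dimension $p+d$, has to be smooth. The full group $\CHGS^p(X)$ has a similar description (Theorem \ref{CH}). The isomorphism respects pushforwards and, rationally for regular schemes, pullbacks and products. Under it, the arithmetic Chern character of Gillet and Soul\'e becomes the motivic one (Theorem \ref{CHfunct}), which answers a question left open in the introduction of \cite{Sch}. Over a field we also recover the higher arithmetic Chow groups of Burgos--Feliu and Goncharov \cite{BF,Go}, again integrally (Theorem \ref{higher}).

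As an application, for any regular projective flat scheme $X/\Z$ the height pairing
$$\CH^m(X)_\Q\times\CHhat^{\dim X-m}(X)_\Q\to\RR$$
is the composition of morphisms of motives (Theorem \ref{height}). This composition is the pairing in Scholbach's conjecture on special $L$-values \cite{SchL}. The comparison in \cite[Theorem 7.4]{Sch} requires inverting the primes $\ell$ of bad reduction, so it determines heights only modulo the $\Q$-span of the numbers $\log\ell$.

Conditions (a) and (b) enter \cite{Sch} through a unicity theorem for maps of the triangle defining the spectrum $\BGLhat$. We prove that maps \emph{induced by a homotopy} are unique over any base, which suffices for \eqref{main}. We also improve the unicity in the triangulated sense (Theorem \ref{triang}). Over $\RR$ and $\CC$ it needs no hypothesis. In general, (b) can be dropped, and in place of (a) it is enough that the kernel has no non-zero divisible subgroup. Over number rings and number fields this would follow from Bass' finite generation conjecture. We have not been able to remove this last hypothesis from Theorem \ref{triang}; no other result below depends on it.

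\section{Reminders}\label{reminders}

Throughout, $B$ is an arithmetic ring such that $F:=B\otimes\Q$ is a field, as in \cite{HS}. Schemes are separated and of finite type over $B$, and $\eta:X_F\to X$ denotes the generic fiber. An \emph{arithmetic variety} is a connected regular scheme that is flat and projective over $B$. We regard the stable homotopy category $\SH(X)$ as an $\infty$-category. Limits and colimits of spaces and spectra are homotopy limits and colimits, and $\Hom$ denotes homotopy classes of maps. For $N\in\SH(X)$ we write $N\{p\}:=N(p)[2p]$, and $\Gamma(X,N)$ is the spectrum of maps from the unit to $N$. The modules over the Beilinson spectrum $\HB$ form a full subcategory of $\SH(X)_\Q$ \cite[Section 14.2]{CD}.

Suppose $X_F$ is smooth. Let $\D_n(p)(X)$ be the term of cohomological degree $2p-n$ in Burgos' Deligne complex of forms on $X_F$ with logarithmic singularities at infinity \cite{Bu}. Let $A^p(X)\subset\D_0(p)(X)$ be the subgroup of closed forms, and let $\cD(p)(X)$ be the simplicial abelian group attached to $\tau_{\ge0}\D(p)(X)$. Omitting $p$ means taking the sum over all $p$. We put $\HD^n(X):=\oplus_p\HD^{2p+n}(X,p)$. This is a finite-dimensional real vector space, so $\cD\simeq\prod_p\cD(p)$.

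By \cite{HS}, the $\cD(p)$ and their products assemble to a ring spectrum $\HD\in\SH(F)$ of real vector spaces which represents Deligne cohomology. It receives a ring map $\rho:\HB\to\HD$. Over a scheme $S$, we also write $\HD$ for $\eta_*$ of the pullback of this spectrum to $S_F$. Put
$$R:=\BGL\wedge\HD\cong\oplus_p\HD\{p\}.$$
The unit of $\HD$ defines $\BGLhat$ by the triangle
\begin{equation}\label{triangle}
R[-1]\stackrel i\to\BGLhat\stackrel q\to\BGL\stackrel{\ch}\longrightarrow R,
\end{equation}
and $\ch$ induces the Beilinson regulator \cite[Theorem 5.7]{Sch}. In particular, $\rho$ respects first Chern classes. A ring cohomology theory on smooth quasi-projective varieties has only one system of Thom classes and projective pushforwards compatible with a given first Chern class \cite{Pa}. Hence the cycle classes with supports and the Gysin maps that the six functors produce on $\HD$ are the classical ones.

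For $N\in\SH(X)$ put
$$\Ghat(X,N):=\hofib\big(\Gamma(X,N)\to\Gamma(X_F,\eta^*N\wedge\HD)\big).$$
For regular $X$ we write
$$\Hhat^{-n}(X):=\pi_n\Ghat(X,\BGL),\qquad\Hhat^{2p-n}(X,p):=\pi_n\Ghat(X,\HB\{p\}).$$
These are the groups of \cite{HS}, taken over the base $X$ or, equivalently, over any regular base over which $X$ is smooth.

Let $f:X\to Y$ be a projective map of regular schemes. Proper base change and the projection formula give $\Ghat(Y,f_*N)=\Ghat(X,N)$. Thus the trace map $f_*\BGL\to\BGL$ induces the pushforward $f_*:\Hhat^0(X)\to\Hhat^0(Y)$. The trace maps are $\BGL$-linear, functorial, and compatible with transversal base change \cite[Section 13]{CD}, \cite{De}. Therefore:
\begin{enumerate}[(P1)]
\item $\id_*=\id$ and $(gf)_*=g_*f_*$.
\item $f_*(b\cdot f^*y)=f_*(b)\cdot y$ for $b\in K_0(X)$ and $y\in\Hhat^0(Y)$.
\item If $f$ and $g$ are transversal closed immersions of regular schemes, with base changes $f'$ and $g'$, then $g^*f_*=f'_*g'^*$. The intersection is allowed to be empty.
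\end{enumerate}

\section{Unicity}

In this section, $S$ is any regular scheme.

\subsection{Maps induced by a homotopy}

We work with pointed presheaves of spaces on $\Sm/S$. Let $\cK:=\Omega^\infty\BGL$ be the $K$-theory presheaf. Let $c:\cK\to\cD$ be $\Omega^\infty\ch$, or any map homotopic to it, and let $q:\widehat\cK\to\cK$ be its fiber. Part (i) of the next lemma occurs in the proof of \cite[Theorem 6.1]{Sch}. The other parts use Riou's method of computing operations on Grassmannians \cite{Ri}.

\begin{lemm}\label{null}
\begin{enumerate}[(i)]
\item For any $g:\BGL\to R[-1]$, we have $gq=0$.
\item Two pointed maps $\cK\to\cD$ that induce the same map of presheaves $K_0\to\HD^0$ are homotopic.
\item For $r\ge1$ and any pointed map $\theta:\cK^r\to\Omega\cD$, the composite $\theta q^r:\widehat\cK^r\to\Omega\cD$ is null.
\end{enumerate}
\end{lemm}

\begin{proof}
(i): the target of $g$ is an $\HD$-module, so $g$ factors over $\ch:\BGL\to\BGL\wedge\HD$.

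In (ii) and (iii) the targets are abelian groups, so a free homotopy between pointed maps can be made pointed. We may assume that $S$ is connected. We may also assume $S_F\ne\emptyset$, since otherwise $\cD=0$. Let $\Gr$ be the infinite Grassmannian. The map $\Z\times\Gr\to\cK$ is a motivic equivalence \cite{MV,Ri}, under which $\Gr$ corresponds to the part $\cK^0$ of rank zero. The presheaves $\cD(p)$ are motivically local. For $m\ge0$, the Grassmann bundle formula gives
\begin{equation}\label{grass}
\pi_m\Map(\Gr^r,\cD(p))=\bigoplus_{|I|\le p}\HD^{2(p-|I|)-m}(S,p-|I|)\cdot\ch^I.
\end{equation}
Here $\ch^I$ runs over the monomials in the classes $\ch_j$, $j\ge1$, of the $r$ factors, and $|I|$ is the weight. Indeed, monomials of weight greater than $p$ would have coefficients of negative degree. So the cohomology groups of the finite Grassmannians form an eventually constant system, and there is no $\lim^1$-term. For $m=0$ and $r=1$, this shows that a map $\Z\times\Gr\to\cD$ is determined by its classes on the finite Grassmannians, which gives (ii).

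(iii): every non-empty smooth $S$-scheme has non-empty generic fiber, so $\ch_0$ detects the rank and $q$ factors over $\cK^0$. By \eqref{grass} with $m=1$, each component of $\theta|_{(\cK^0)^r}$ is a polynomial in the $\ch_j$. Its constant term is zero because $\theta$ is pointed. The $\ch_j$ are the components of $c$, so they vanish on $\widehat\cK$.
\end{proof}

\begin{theo}\label{unique}
\begin{enumerate}[(i)]
\item Let $b\in\End(\BGL)$ and $d\in\End(R)$. All homotopies $\ch\circ b\simeq d\circ\ch$ induce the same element of $\End(\BGLhat)$.
\item Consider a square of pointed presheaves
$$\xymatrix{\cK^r\ar[r]^{c^r}\ar[d]_s&\cD^r\ar[d]^d\\ \mathcal L\ar[r]^{c'}&\cD}$$
and a homotopy $c's\simeq dc^r$. The homotopy class of the induced map $\widehat\cK^r\to\hofib(c')$ depends only on the homotopy classes of $s$ and $d$.
\end{enumerate}
\end{theo}

\begin{proof}
(i): two homotopies differ by a map $g:\BGL\to R[-1]$. The induced maps differ by $\pm igq$, which is zero by Lemma \ref{null}(i).

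(ii): the induced map consists of $sq^r$ and the null-homotopy $c'sq^r\simeq dc^rq^r\simeq0$. As $\cD$ is an abelian group, two homotopies $c's\simeq dc^r$ differ by a pointed map $\theta:\cK^r\to\Omega\cD$. The two null-homotopies then differ by $\theta q^r$, which is null by Lemma \ref{null}(iii). If $s$ or $d$ is deformed, we can deform the homotopy along with it, and this deforms the induced map.
\end{proof}

\subsection{Maps of triangles}

The following theorem extends \cite[Theorem 6.1(ii)]{Sch}.

\begin{theo}\label{triang}
Suppose that
\begin{enumerate}[(1)]
\item the kernel $N$ of $\ch:K_0(S)\to\HD^0(S)$ has no non-zero divisible subgroup, or
\item $B=\RR$ or $B=\CC$, with the usual embeddings.
\end{enumerate}
Then for any $b\in\End(\BGL)$ and $d\in\End(R)$ with $\ch\circ b=d\circ\ch$, there is exactly one $\widehat b\in\End(\BGLhat)$ such that $\widehat b\,i=i\,d[-1]$ and $q\,\widehat b=b\,q$.
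\end{theo}

\begin{proof}
We have to show that any $e\in\End(\BGLhat)$ with $ei=0$ and $qe=0$ is zero.

Assume (1). The spectrum $\BGL$ is cellular, and $\BGL_{**}\BGL$ is obtained from its topological counterpart $KU_0KU$ by extension of scalars \cite[Section 9]{NSO}. The latter group is free abelian \cite{AC}. Thus $\BGL\wedge\BGL$ is a free $\BGL$-module, on a set $J$ say. It follows that
$$\Hom(\BGL,E)=\prod_J\pi_0\Gamma(S,E),$$
functorially in the $\BGL$-module $E$. In particular, the kernel of $\End(\BGL)\to\Hom(\BGL,R)$ is $\prod_JN$.

Since $ei=0$, we can write $e=hq$ with $h:\BGL\to\BGLhat$. Since $qhq=0$, we have $qh=u\circ\ch$ for some $u:R\to\BGL$. Now $\Q$ acts on $R$, and for $\lambda\in\Q$ we have
$$\ch\circ u\circ\lambda\circ\ch=\lambda\circ\ch\circ\,qh=0.$$
Hence $\lambda\mapsto u\circ\lambda\circ\ch$ is a homomorphism $\Q\to\prod_JN$. It vanishes by (1). Therefore $qh=0$, so $h=ig$ for some $g$, and $e=igq=0$ by Lemma \ref{null}(i).

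Assume (2). We claim that $\ch\circ u=0$ for \emph{every} $u:R\to\BGL$. Granting this, write $e=ig'$ with $g':\BGLhat\to R[-1]$. Since $ig'i=0$, the map $g'i$ has the form $(\ch\circ u)[-1]$, so it is zero. Hence $g'=gq$ for some $g$, and this vanishes by Lemma \ref{null}(i).

To prove the claim, let $C\in\SH(S)$ be compact and let $\omega:C\to R$ be a map. We first show that $w:=u_\Q\circ\omega:C\to\BGL_\Q$ is zero. By continuity, $(S,C,w)$ descends to $(S_0,C_0,w_0)$ over a finitely generated subfield $F_0\subset F$. For a field $L\supset F_0$ put
$$E_n(L):=\Hom_{\SH(S_0\otimes L)}(C_0[n],\BGL_\Q).$$
The groups $E_*(L)$ form a module over $K_*(L)$. Any extension $L\subset L'$ induces an injection on them. Indeed, a class that dies over $L'$ dies over a smooth finitely generated $L$-subalgebra, hence over a finite extension of $L$, and then it is zero by a transfer argument.

Choose $t\in\CC$ transcendental over $F_0$ with $|t|=1$. The regulator of the class $\{t\}\in\HH^1(\CC,\Q(1))$ is zero, so $\{t\}$ acts by zero on the restriction of $R$ to $S\otimes_F\CC$. The map $u_\Q$ is $\HB$-linear, as is any map between $\HB$-modules. Hence $\{t\}\cdot w_0=0$ in $E_1(\CC)$, and therefore in $E_1(F_0(t))$. Taking the residue at $t=0$ gives $w_0=0$.

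Thus $\ch\circ u$ vanishes on all compact objects. Write $R$ as a filtered colimit of compact objects $C_j$. The groups $\Hom(C_j,R[n])$ are finite-dimensional real vector spaces, since this holds for the generators of $\SH(S)$. Cofiltered systems of such spaces have no higher limits, because they are dual to filtered systems. So $\End(R)=\lim_j\Hom(C_j,R)$, and the claim follows.
\end{proof}

\begin{rema}
\begin{enumerate}[(i)]
\item Condition (1) holds if $K_0(S)$ is finitely generated. By the Mordell--Weil theorem and \cite{KS}, this covers all regular schemes of finite type over $\Z$ of dimension at most two.
\item The proof in \cite{Sch} shows that under (a) and (b), the equation $ei=0$ alone forces $e=0$. This stronger property fails for any number ring with class number $m>1$. For a non-trivial line bundle $L$, multiplication by $[L]-1$ is zero on $R$. It is non-zero on $\BGLhat$, since it is non-zero on $\BGLhat/m=\BGL/m$.
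\item The unstable statement \cite[Theorem 6.1(i)]{Sch} is deduced there by treating the counit $\Sigma^\infty\Omega^\infty\BGL\to\BGL$ as an isomorphism. It is not one, as its source is effective and its target is not. We neither use nor prove that statement; Theorem \ref{unique}(ii) takes its place.
\end{enumerate}
\end{rema}

\section{Comparison with arithmetic $K$-theory}

\subsection{The comparison isomorphism}

For regular $X$, we identify $\cK(X)=\Omega^\infty\Gamma(X,\BGL)$ with the loop space of the $S$-construction of hermitian vector bundles on $X$. This identification is additive, and it is functorial for all maps of regular schemes \cite[Section 13]{CD}. The higher Bott--Chern forms of Burgos and Wang give a functorial map
$$c^\BW:\cK(X)\to\cK(X_F)\to\cD(X)$$
which induces the Beilinson regulator \cite{BW}, \cite[Proposition 5.5]{Sch}. We have
$$\Khat_n(X)=\pi_n\hofib\big(c^\BW:\cK(X)\to\cD(X)\big).$$
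For proper flat $X$ this is \cite[Corollary 4.9]{Ta}. In general it is the definition, as in \cite{Sch}. From now on $c$ denotes $\Omega^\infty\ch$.

\begin{theo}\label{K}
For every regular scheme $X$ and every $n\ge0$ there is a canonical isomorphism of groups
$$\Phi:\Khat_n(X)\stackrel\cong\longrightarrow\Hhat^{-n}(X).$$
It commutes with pullback along all maps of regular schemes, with the maps from $\HD^{-n-1}(X)$, and with the maps to $K_n(X)$. It is characterized as follows: for any regular $S$, the maps $c^\BW$ and $c$ are homotopic on $\Sm/S$, and every homotopy between them induces $\Phi$ for all $X\in\Sm/S$.
\end{theo}

\begin{proof}
On $\Sm/F$, both $c^\BW$ and $c$ induce the usual Chern character on $K_0$. By Lemma \ref{null}(ii), there is a homotopy between them. On the category of all regular schemes, each of the two maps is the composite of $\cK(X)\to\cK(X_F)$ with its restriction to $\Sm/F$. So we obtain a homotopy $h:c^\BW\simeq c$ on that whole category. It induces an equivalence of fibers, and hence bijections $\Phi$ with the stated compatibilities. Theorem \ref{unique}(ii), with $r=1$ and $s$, $d$ the identity maps, shows that any homotopy on $\Sm/S$ induces the same bijections. In particular, $\Phi$ does not depend on $h$.

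It remains to check additivity for $n=0$. On either fiber, the addition is induced by the additions of $\cK$ and $\cD$ together with a homotopy relating them. Thus the two maps
$$\Phi\circ+,\quad +\circ(\Phi\times\Phi):\ \hofib(c^\BW)^2\to\hofib(c)$$
are induced by homotopies in the same square of presheaves on $\Sm/X$. They are homotopic by Theorem \ref{unique}(ii) with $r=2$.
\end{proof}

\subsection{The action of $K_0$}

To study $\Phi$ for $n=0$ we extend it to the full arithmetic $K$-group. For an arithmetic variety $X$, Takeda's description of that group by loops in the $S$-construction \cite{Ta} reads
\begin{equation}\label{full}
\Khat^T_0(X)=\pi_0\big(\cK(X)\times_{\cD(X)}A(X)\big).
\end{equation}
Here $A(X)$ is discrete and the fiber product is formed with $c^\BW$. A point consists of a point of $\cK(X)$ and a path from its image in $\cD(X)$ to a closed form. A class $\alpha\in\D_1(X)/\im d$ acts by prolonging the path; we write this action as $x\mapsto x+a(\alpha)$.

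Using the homotopy $h$, we may form the fiber product with $c$ instead. This changes \eqref{full} by a natural bijection which extends $\Phi$. It respects the action of $\D_1/\im d$ and the projections to $K_0$ and $A$. The bijection may depend on $h$, but the next lemma makes this harmless. Similar arguments with universal examples are used in \cite{GS2,BS}.

\begin{lemm}\label{universal}
Let $X$ be an arithmetic variety. On the category of smooth projective $X$-schemes, let $Q$ be a quotient of the presheaf $\HD^{-1}$, and let $\Delta:K_0\to Q$ be a map of presheaves of sets with $\Delta(0)=0$. Then $\Delta(x)=0$ for every $x\in K_0(X)$ whose image in $\HD^0(X)$ is zero.
\end{lemm}

\begin{proof}
Since $1-[\cO(1)]$ is nilpotent, $K_0(X)$ is generated by globally generated bundles. So $x=[E]-[E']$, where $E$ and $E'$ are quotients of one trivial bundle. They have the same Chern character in $\HD^0(X)$, and in particular the same rank. They are therefore classified by two sections $\varphi$, $\varphi'$ of one Grassmannian $G\to X$. Let $\xi\in K_0(G\times_XG)$ be the difference of the two universal quotients.

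The group $\HD^{-1}(G\times_XG)$ is generated by products of elements of $\HD^{-1}(X)$ with polynomials in the Chern characters of these two bundles. Hence the sections $(\varphi,\varphi')$ and $(\varphi,\varphi)$ induce the same map on it, and
$$\Delta(x)=(\varphi,\varphi')^*\Delta(\xi)=(\varphi,\varphi)^*\Delta(\xi)=\Delta(0)=0.$$
\end{proof}

\begin{prop}\label{linear}
For an arithmetic variety $X$, the map $\Phi:\Khat_0(X)\to\Hhat^0(X)$ is $K_0(X)$-linear.
\end{prop}

\begin{proof}
Let $\overline E$ be a hermitian bundle on $X$. The map $\ch$ in \eqref{triangle} is $\BGL$-linear, and on $\Sm/X$ the action of $[E]$ on $\cD$ is homotopic to the product with the closed form $\ch(\overline E)$. By \eqref{full}, the motivic multiplication by $[E]$ therefore extends to a natural self-map $\mu$ of $\Khat^T_0$ on smooth projective $X$-schemes. It covers the multiplication by $[E]$ on $K_0$ and by $\ch(\overline E)$ on $A$, and it satisfies
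$$\mu(x+a(\alpha))=\mu(x)+a(\ch(\overline E)\wedge\alpha).$$
The Gillet--Soul\'e product with $\overline E$ has the same properties. So $\mu(x)-\overline E\cdot x$ depends only on the image of $x$ in $K_0$, and it lies in
$$\ker(\Khat^T_0\to K_0\times A)=\HD^{-1}/\ch(K_1).$$
By Lemma \ref{universal}, it vanishes for $x\in\Khat_0(X)$.
\end{proof}

\subsection{Pushforward}

Let $f:X\to Y$ be any map of arithmetic varieties. Burgos, Freixas and Li\c tcanu define a pushforward on arithmetic $K_0$-groups with coefficients in currents \cite[Section 5]{BFL2}. It depends on a theory of analytic torsion classes \cite{BFL1} and on a hermitian structure on the tangent complex of $f$. For the theory extending the Bismut--K\"ohler forms and $f$ flat and generically smooth, it is the pushforward of \cite{Ro,GRS}.

The Chern form of the pushforward of $x$ is the direct image of the product of the Chern form of $x$ with a Todd form. By the anomaly formula, the effect of changing the hermitian structure is also the direct image of a multiple of the Chern form of $x$. As forms and currents have the same cohomology, we obtain a map
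$$f_!:\Khat_0(X)\to\Khat_0(Y)$$
that does not depend on the hermitian structure. The maps $f_!$ satisfy (P1)--(P3). These properties express three of the axioms of a theory of analytic torsion classes: transitivity, the projection formula, and functoriality for transversal base change.

\begin{theo}\label{Kpush}
For every map $f:X\to Y$ of arithmetic varieties, the following diagram commutes:
$$\xymatrix{\Khat_0(X)\ar[r]^\Phi_\cong\ar[d]_{f_!}&\Hhat^0(X)\ar[d]^{f_*}\\ \Khat_0(Y)\ar[r]^\Phi_\cong&\Hhat^0(Y).}$$
\end{theo}

\begin{proof}
We identify the two theories by $\Phi$, which respects pullbacks and the action of $K_0$. We show that (P1)--(P3) determine the pushforward, by the deformation argument familiar from Riemann--Roch theorems \cite{FL,Pa}. By (P1), it is enough to treat projections $\PP^n_Y\to Y$ and closed immersions.

For a projection $f$, the projective bundle formula shows that $\Hhat^0(\PP^n_Y)$ is generated by the elements $[\cO(k)]\cdot f^*y$. On these, $f_!$ and $f_*$ agree by (P2). If $f$ is a closed immersion with a retraction, then $f^*$ is onto, and again (P2) applies.

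Let $f$ be any closed immersion of positive codimension, and let $W$ be the blow-up of $Y\times\PP^1$ along $X\times\infty$. It is an arithmetic variety. Its fiber over $0$ is a copy $j_0:Y\to W$ of $Y$. Its fiber over $\infty$ is the sum of the exceptional divisor $k:P\to W$ and the blow-up $l:\widetilde Y\to W$ of $Y$ along $X$. The immersion $j:X\times\PP^1\to W$ is transversal to $j_0$, $k$ and $l$. Its base changes are, respectively, $f$, a section of the projective bundle $P\to X$, and the empty immersion.

Given $x\in\Hhat^0(X)$, let $x'$ be its pullback to $X\times\PP^1$, and put $\epsilon:=j_!x'-j_*x'$. By (P3) and the case of a retraction,
$$j_0^*\epsilon=f_!x-f_*x,\qquad k^*\epsilon=0,\qquad l^*\epsilon=0.$$
The two fibers have the same class in $K_0(W)$, that is, $j_{0*}(1)=k_*(1)+l_*(b)$ with $b=[l^*\cO(-P)]$. So (P2) gives
$$j_{0*}j_0^*\epsilon=k_*k^*\epsilon+l_*(b\cdot l^*\epsilon)=0.$$
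Finally, $j_{0*}$ is injective by (P1), because $j_0$ is a section of $W\to Y$.
\end{proof}

\section{Comparison with arithmetic Chow groups}

From now on, $B$ is an arithmetic field or a localization of a number ring, and schemes are quasi-projective over $B$. For a point $x$ above $b\in\Spec B$, put
$$\delta(x):=\operatorname{trdeg}(\kappa(x)/\kappa(b))-\dim\cO_{B,b}.$$
We write $\delta(X)$ for the maximum of $\delta$ on $X$. The groups $\mathrm Z_d(X)$ of cycles and $\CH_d(X)$ of cycle classes are indexed by $\delta$.

\subsection{Integral Arakelov motivic homology}

Let $\HZ\in\SH(B)$ be Spitzweck's ring spectrum \cite{Sp}. It represents Bloch--Levine motivic cohomology on smooth $B$-schemes, it pulls back to Voevodsky's spectrum over fields, and $\HZ_\Q=\HB$. For the inclusion $\iota$ of a non-zero prime of $B$, it satisfies purity: $\iota^!\HZ\cong\HZ\{-1\}$. We also write $\rho$ for the composite $\HZ\to\HB\to\HD$.

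\begin{defi}
For $\pi:X\to\Spec B$ put
$$M_d(X):=\Gamma(X,\pi^!\HZ\{-d\}),\qquad D_d(X):=\Gamma(X,\pi^!\HD\{-d\}),$$
$$\Hhat_{2d+n}(X,\Z(d)):=\pi_n\hofib\big(\rho:M_d(X)\to D_d(X)\big).$$
\end{defi}

These are covariant for projective maps and have localization sequences. By base change, $D_d(X)$ depends only on $X_F$. Suppose $X$ is integral with $\delta(X)=p+d$. If $X_F$ is smooth, then $D_d(X)=\Gamma(X_F,\HD\{p\})$. If $X$ is smooth over $B$, then $M_d(X)=\Gamma(X,\HZ\{p\})$, and we also denote the above group by $\Hhat^{2p-n}(X,\Z(p))$. If $X$ is regular, absolute purity for $\HB$ \cite[Theorem 14.4.1]{CD} gives $M_d(X)_\Q=\Gamma(X,\HB\{p\})$, and likewise with supports. In this case
$$\Hhat_{2d+n}(X,\Z(d))_\Q=\Hhat^{2p-n}(X,p).$$

We need the following standard facts. For the relation of $M_d(X)$ to cycle complexes in all degrees, see \cite{Tay}.

\begin{lemm}\label{niveau}
\begin{enumerate}[(i)]
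\item If $\delta(X)\le d$, then $M_d(X)$ is concentrated in degree $0$, where it is $\mathrm Z_d(X)$.
\item Let $Z$ run over the closed subsets of $X$ with $\delta(Z)\le d$. Then we have $\colim\pi_0M_d(X\setminus Z)=0$. The group $\colim\pi_1M_d(X\setminus Z)$ is generated by the classes $\{\phi\}\cap[W]$, where $W\subset X$ is integral, $\delta(W)=d+1$ and $\phi\in\kappa(W)^\times$. The boundary of such a class is $\dv\phi$.
\item $\pi_0M_d(X)=\CH_d(X)$, compatibly with projective pushforward.
\end{enumerate}
\end{lemm}

\begin{proof}
An integral scheme is generically smooth over $B$ or over a finite residue field of $B$. By purity and continuity, the niveau spectral sequence therefore reads
$$\bigoplus_{\delta(x)=d+w}\HH^{2w-n}(\kappa(x),\Z(w))\ \Longrightarrow\ \pi_nM_d(X).$$
The terms vanish for $w<0$ and for $n<w$. For $w=0$ the only non-zero term is $\Z$, in degree $n=0$, and it is generated by the fundamental class. For $w=n=1$ the term is $\kappa(x)^\times$. This gives (i). It also gives the first two assertions of (ii), since the colimit has the same spectral sequence without the terms $w\le0$.

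The formulas for the pushforward of a cycle and for the boundary are identities in groups of cycles, so they can be checked rationally and at generic points. For the first, we may thus assume that the map is finite and flat between regular schemes. Then it says that the direct image of the structure sheaf has rank equal to the degree. For the second, we may now normalize $W$, and then assume that $W$ and the support of $\dv\phi$ are regular. By absolute purity, the boundary is then that of $K$-theory, which is the valuation. This proves (ii), and (iii) follows by localization.
\end{proof}

\subsection{The comparison isomorphism}

Let $X$ be integral and flat over $B$, with $X_F$ smooth of dimension $p+d$. We do not assume that $X$ is regular. We use Burgos' definition of $\CHGS^p(X)$; see \cite{Bu} and \cite[Section 2]{BFL2}. If $X_F$ is projective, it agrees with that of Gillet and Soul\'e up to normalization.

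An arithmetic cycle is a triple $(z,\omega,g)$. Here $z\in\mathrm Z_d(X)$, $\omega\in A^p(X)$, and $g$ is a section of $\D_1(p)$, modulo exact forms, outside some closed subset of codimension at least $p$ of the associated real variety. One requires that $dg=\omega$ and that $(\omega,g)$ represents $\cl(z)$ in Deligne cohomology with supports. The arithmetic cycles form an extension $\widehat{\mathrm Z}^p(X)$ of $\mathrm Z_d(X)$ by $\D_1(p)(X)/\im d$. The group $\CHGS^p(X)$ is its quotient by the elements $(\dv\phi,0,\mathfrak g(\phi))$, where $\mathfrak g(\phi)$ is the Gysin image of the class of $-\log|\phi|$ on $W$. The subgroup $\CHhat^p(X)$ is defined by $\omega=0$.

Following the pattern of differential cohomology (compare \cite{BT}), put
$$P(X):=M_d(X)\times_{D_d(X)}A^p(X).$$
As $A^p(X)$ is discrete, $\Hhat_{2d}(X,\Z(d))$ is the kernel of $\pi_0P(X)\to A^p(X)$. The next theorem is proved by lifting the regulator to cohomology with supports, where purity leaves no choice. Over a field, the same idea underlies the cycle complexes of \cite{BF}.

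\begin{theo}\label{CH}
There is a canonical isomorphism $\CHGS^p(X)\cong\pi_0P(X)$. It respects the maps to $\CH_d(X)$ and $A^p(X)$ and the map from $\D_1(p)(X)/\im d$. In particular, it restricts to an isomorphism
$$\Psi:\CHhat^p(X)\stackrel\cong\longrightarrow\Hhat_{2d}(X,\Z(d)).$$
\end{theo}

\begin{proof}
Call a closed subset $Z\subset X$ \emph{admissible} if $Z_F$ has codimension at least $p$ in $X_F$. For such a $Z$, with complement $U$, put
$$P_Z:=M_d(Z)\times_{D_d(X)}A^p(X),\qquad G_Z:=\hofib\big(A^p(X)\to D_d(U)\big).$$
By localization, $G_Z=D_d(Z)\times_{D_d(X)}A^p(X)$, so that $P_Z=M_d(Z)\times_{D_d(Z)}G_Z$. The group $\pi_0G_Z$ consists of the pairs $(\omega,g)$ with $\omega\in A^p(X)$, $g\in\D_1(p)(U)/\im d$ and $dg=\omega|_U$. Its map to $\pi_0D_d(Z)=\HH^{2p}_{\D,Z}(X,p)$ sends a pair to its class. Moreover, $\pi_1D_d(Z)=\HH^{2p-1}_{\D,Z}(X,p)$ vanishes by weak purity for Deligne cohomology. The Mayer--Vietoris sequence thus gives
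\begin{equation}\label{supports}
\pi_0P_Z=\{(z,\omega,g)\in\CH_d(Z)\times\pi_0G_Z:\ [(\omega,g)]=\cl(z)\}.
\end{equation}

Now let $Z$ run over the closed subsets with $\delta(Z)\le d$. Then \eqref{supports} gives a map $\colim\pi_0P_Z\to\widehat{\mathrm Z}^p(X)$. It is an isomorphism, because by Lemma \ref{niveau}(i) its source is also an extension of $\mathrm Z_d(X)$ by $\D_1(p)(X)/\im d$. The cofiber of $P_Z\to P(X)$ is $M_d(U)$. By Lemma \ref{niveau}(ii) we get an exact sequence
$$\colim\pi_1M_d(U)\to\widehat{\mathrm Z}^p(X)\to\pi_0P(X)\to0.$$
By naturality of the localization sequences, the first map sends $t$ to $(\partial t,0,\rho(t))$, up to universal signs. The map $\rho$ commutes with Gysin maps and sends a unit $\phi$ to its regulator. So the generator $\{\phi\}\cap[W]$ is sent to $\pm(\dv\phi,0,\mathfrak g(\phi))$. The relative sign of the two entries is correct, because the image is an arithmetic cycle also for the coordinate function on $\PP^1$. Hence the cokernel is $\CHGS^p(X)$.
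\end{proof}

\begin{rema}\label{admissible}
For any admissible $Z$, the map $\pi_0P_Z\to\pi_0P(X)=\CHGS^p(X)$ sends a triple in \eqref{supports} to the class of the corresponding arithmetic cycle. Indeed, each triple comes from a closed subset $Z'\subset Z$ with $Z'_F=Z_F$ and $\delta(Z')\le d$.

The triples with $\omega=0$ form the group $\pi_0$ of $P^0_Z:=\hofib(M_d(Z)\to D_d(X))$. For them, $g$ is just a class in $\HD^{2p-1}(U,p)$ with boundary $\cl(z)$, and we write them as pairs $(z,g)$. If $X_F$ is projective, such classes correspond to the Green currents for $z$ with zero curvature. Since currents compute Deligne homology, the direct image of such currents corresponds to the Gysin map \cite[Sections 5, 6]{BKK}.
\end{rema}

\subsection{Pushforward, products and the Chern character}

\begin{theo}\label{CHfunct}
Let $f:X\to Y$ be a map of integral, flat, projective $B$-schemes with smooth generic fibers.
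\begin{enumerate}[(i)]
\item $\Psi$ identifies the pushforward $(z,g)\mapsto(f_*z,f_*g)$ of cycles and currents with $f_*:\Hhat_{2d}(X,\Z(d))\to\Hhat_{2d}(Y,\Z(d))$.
\end{enumerate}
Suppose in addition that $X$ and $Y$ are regular. Then, with rational coefficients:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item The isomorphism of Theorem \ref{CH} commutes with $f^*$.
\item $\Psi$ identifies the intersection product $\CH^m(X)\times\CHhat^p(X)\to\CHhat^{m+p}(X)_\Q$ with the action of $\HH^{2m}(X,m)$ on $\Hhat^{2p}(X,p)$.
\item The arithmetic Chern character $\widehat\ch$ of Gillet and Soul\'e fits into a commutative diagram
$$\xymatrix{\Khat_0(X)\ar[r]^(.4){\widehat\ch}\ar[d]_\Phi&\oplus_p\CHhat^p(X)_\Q\ar[d]^\Psi\\ \Hhat^0(X)\ar[r]&\oplus_p\Hhat^{2p}(X,p)}$$
whose lower map is induced by the Chern character $\BGL\to\oplus_p\HB\{p\}$.
\end{enumerate}
\end{theo}

\begin{proof}
(i): let $(z,g)\in\pi_0P^0_Z$ with $\delta(Z)\le d$, and put $Z':=f(Z)$. The motivic pushforward lifts to a map $P^0_Z\to P^0_{Z'}$. On the cycle $z$ it is the usual pushforward, by Lemma \ref{niveau}(iii). On $g$ it is induced by the maps of cofibers
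$$D_d(X)/D_d(Z)\to D_d(X)/D_d(f^{-1}Z')\to D_d(Y)/D_d(Z').$$
This is the restriction to $X\setminus f^{-1}Z'$ followed by the Gysin map to $Y\setminus Z'$. We conclude by Remark \ref{admissible}.

For (ii) and (iii), note that for closed $Z$ in a regular $X$, absolute purity gives
$$\CH_d(Z)_\Q=\pi_0\Gamma_Z(X,\HB\{p\})=K_0^Z(X)^{(p)}_\Q.$$
A prime cycle $V$ corresponds to the unique class of weight $p$ supported on $V$ that is the Koszul class at the generic point of $V$. This is the identification by which rational products and pullbacks of cycles with supports are computed in \cite[Section 4]{GS1}. So these operations agree with the motivic ones.

(ii): by the moving lemma on $Y_F$, a class can be represented by $(z,\omega,g)$ with support $Z$ such that $f^{-1}Z$ is admissible. Its classical pullback is then $(f^*z,f^*\omega,f^*g)$. The motivic pullback lifts to a map $(P_Z)_\Q\to(P_{f^{-1}Z})_\Q$, which acts on \eqref{supports} by the same formula.

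(iii): let $V\subset X$ be a prime cycle of codimension $m$, and let $(z,g)\in\pi_0P_Z^0$. By the moving lemma we may assume that $V_F$ and $Z_F$ meet properly. Let $\nu:\widetilde V\to X_F$ be a resolution of $V_F$, which is empty if $V$ is vertical. Since the curvature of $(z,g)$ is zero, the classical product is $([V]\cdot z,\delta_V\wedge g)$, where by definition $\delta_V\wedge g=\nu_*\nu^*g$.

The motivic product with $[V]\in\pi_0\Gamma_V(X,\HB\{m\})$ lifts to a map from $(P^0_Z)_\Q$ to $(P^0_{V\cap Z})_\Q$, the latter in codimension $m+p$. It sends $z$ to $[V]\cdot z$. It sends $g$ to the image of
$$\cl(V)\cup g\in\HH^{2m+2p-1}_{\D,V\setminus Z}(X\setminus Z,m+p)=\HH^{2m+2p-1}_{\D,V\setminus Z}(X\setminus(V\cap Z),m+p)$$
under forgetting the support. As $\cl(V)=\nu_*1$, the projection formula shows that this is $\nu_*\nu^*g$.

(iv): the map $\ch$ in \eqref{triangle} is the composite of $\BGL\to\oplus_p\HB\{p\}$ with $\oplus_p\rho\{p\}$. By \eqref{full} and Theorem \ref{CH}, going down, right and up in the diagram therefore extends to a map of sets
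$$\chi:\Khat^T_0\to\oplus_p(\CHGS^p)_\Q.$$
By (ii), it is natural on arithmetic varieties. It covers the usual Chern character $K_0\to\CH^*_\Q$ and the identity of $A$, and it commutes with the action of $\D_1/\im d$. The same holds for $\widehat\ch$ \cite[Section 7.2]{GS2}. Thus $\chi-\widehat\ch$ is a natural map from $K_0$ to a quotient of $\HD^{-1}$, and it sends $0$ to $0$. By Lemma \ref{universal}, it vanishes on $\Khat_0(X)$.
\end{proof}

\subsection{Higher arithmetic Chow groups}

Let $B=F$ be a field, and let $X$ be smooth, connected and quasi-projective. Put $\square:=\PP^1\setminus\{1\}$. Let $\cZ_m$ be the family of finite unions of codimension $p$ subvarieties of $X\times\square^m$ that meet all faces properly, and let $z^p(X,m)$ be the group of cycles they support. The regulator of Burgos and Feliu is obtained by taking normalized total complexes in the zig-zag of cubical complexes
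\begin{multline}\label{zigzag}
z^p(X,\bullet)\stackrel{\cl}\longrightarrow\HH^{2p}_{\D,\cZ_\bullet}(X\times\square^\bullet,p)\\
\stackrel\sim\longleftarrow\tau_{\ge0}\D(p)_{\cZ_\bullet}(X\times\square^\bullet)\longrightarrow\tau_{\ge0}\D(p)(X\times\square^\bullet).
\end{multline}
For $n\ge1$, the group $\CHhat^p(X,n)$ is the $n$-th homology group of its homotopy fiber \cite{BF}. (In the two middle terms they also allow supports not defined over $F$, which does not change the fiber.) For projective $X$, these are also Goncharov's groups \cite{Go,BFT}.

\begin{theo}\label{higher}
For all $n\ge1$ and $p\ge0$ there is a canonical isomorphism
$$\CHhat^p(X,n)\cong\Hhat^{2p-n}(X,\Z(p)).$$
\end{theo}

\begin{proof}
The normalized complex of a cubical abelian group computes its homotopy colimit. Indeed, it is exact, preserves sums, and sends each free representable object to a resolution of $\Z$. We may therefore regard \eqref{zigzag} as a diagram of cubical spectra and take colimits.

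Write $E:=\Gamma(-,\HZ\{p\})$ and $E':=\Gamma(-,\HD\{p\})$. By Lemma \ref{niveau}(i), $E_{\cZ_m}(X\times\square^m)$ is the discrete group $z^p(X,m)$. The face maps are the usual ones, as one checks rationally by $K$-theory with supports. So $\rho$ yields a commutative square
$$\xymatrix{z^p(X,\bullet)\ar[r]\ar[d]_\gamma&\tau_{\ge0}E'_{\cZ_\bullet}(X\times\square^\bullet)\ar[d]\\ E(X\times\square^\bullet)\ar[r]&E'(X\times\square^\bullet).}$$
The upper map is a map of discrete cubical groups, namely $\cl$. The composite through the upper right corner is therefore \eqref{zigzag}, followed by $\tau_{\ge0}E'\to E'$. By homotopy invariance, the colimit of the lower row is $\rho:E(X)\to E'(X)$. This defines the comparison map. By the five lemma, it remains to show that $\gamma$ induces an equivalence on colimits.

With simplices in place of cubes, this is due to Levine. The colimit of the source is then the $p$-th term of the homotopy coniveau tower of $E$; supports of higher codimension do not contribute, by Lemma \ref{niveau}(i). That tower computes the slice tower \cite[Theorem 9.0.3]{Le2}. Since $\HZ$ is effective, its $p$-th term is $E$ itself.

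To pass to cubes, let $z^p(X,m,k)$ be the group of cycles on $X\times\square^m\times\Delta^k$ that meet all faces properly. As before, it maps to $E(X\times\square^m\times\Delta^k)$, functorially in $m$ and $k$. The inclusions of $z^p(X,\bullet,0)$ and $z^p(X,0,\bullet)$ into $z^p(X,\bullet,\bullet)$ induce quasi-isomorphisms of normalized total complexes; this is how cubical and simplicial Chow groups are compared in \cite[proof of Theorem 4.7]{Le1}. Both inclusions commute with the maps to $E(X)$, so the cubical case follows from the simplicial one.
\end{proof}

\section{The height pairing}

Let $B$ be a localization of a number ring, $S=\Spec B$, and let $f:X\to S$ be an arithmetic variety with $\dim X_F=e$. The height pairing of Gillet and Soul\'e is
$$\mu:\CH^m(X)_\Q\times\CHhat^{e+1-m}(X)_\Q\to\CHhat^1(S)_\Q,\qquad(y,\widehat z)\mapsto f_*(y\cdot\widehat z).$$
For $B=\Z$ its target is $\RR$. Let $\HBhat$ be the fiber of $\rho:\HB\to\HD$ over $S$. For a motive $M$ over $S$, the Arakelov intersection pairing \cite[Definition 7.2]{Sch} is the composition
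$$\pi_M:\Hom(\HB,M)\times\Hom(M,\HBhat\{1\})\to\Hhat^2(S,1).$$

\begin{theo}\label{height}
Let $X$ be any arithmetic variety over $S$, and let $M:=f_!f^!\HB\{m-e\}$. Then the following diagram commutes:
$$\xymatrix{
\CH^m(X)_\Q\ar[d]_\cong\ar@{}[r]|\times&\CHhat^{e+1-m}(X)_\Q\ar[d]_\cong^\Psi\ar[r]^(.55)\mu&\CHhat^1(S)_\Q\ar[d]_\cong^\Psi\\
\Hom(\HB,M)\ar@{}[r]|\times&\Hom(M,\HBhat\{1\})\ar[r]^(.6){\pi_M}&\Hhat^2(S,1).}$$
\end{theo}

\begin{proof}
As $f$ is proper and $X$ is regular, absolute purity gives $M=f_*\HB\{m\}$. By adjunction, a map $\alpha:\HB\to M$ corresponds to a map $y:\HB\to\HB\{m\}$ over $X$, that is, to an element of $\CH^m(X)_\Q$. A map $\beta:M\to\HBhat\{1\}$ corresponds to a map $\widehat z:\HB\{m\}\to f^!\HBhat\{1\}$, that is, to an element of
$$\Hhat_{2m-2}(X,\Z(m-1))_\Q=\CHhat^{e+1-m}(X)_\Q.$$
This describes the vertical maps. The composite $\beta\circ\alpha$ is
$$\HB\to f_*\HB\xrightarrow{f_*(\widehat z\circ y)}f_*f^!\HBhat\{1\}\to\HBhat\{1\},$$
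where the outer maps are the unit and the counit. It is thus the motivic pushforward of the motivic product of $y$ and $\widehat z$. By Theorem \ref{CHfunct}(iii) and (i), it corresponds to $f_*(y\cdot\widehat z)$.
\end{proof}

\end{document}
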